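\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\e}{\mathrm{e}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\result}[2]{\par\smallskip\noindent{\bf Theorem #1.}\ {\it #2}\par\smallskip}

\begin{document}

\title{Radial strings and radial radiation flows in rotating cylinders:\\
global solutions, wormholes and a no-go theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigidly rotating cylindrically symmetric space-times are studied for the two sources left open in Bronnikov's survey of string clouds and radiation flows: radial strings and a pair of opposite radial radiation flows. The global behavior of all solutions with positive density is classified, and both sources are proved to support wormholes. For radiation flows with a constant longitudinal scale factor, the general solution is found in elementary functions. It contains all mirror-symmetric wormholes with this source, as well as a family of wormholes without closed timelike curves. String clouds can also be free of such curves, and they join vacuum without surface layers where the strings reach the speed of light. Lastly, for arbitrary matter and with no causality assumption, it is proved that a stationary cylindrical wormhole with two radially flat ends violates the null energy condition. The published models of such wormholes without exotic matter are therefore incorrect, and the error is identified.
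\end{abstract}

\noindent{\it Keywords:} general relativity, cylindrical symmetry, rotation, exact solutions, string clouds, null dust, wormholes, energy conditions.

\section{Introduction}

Cylindrical symmetry has served for a century as a setting in which rotating sources can be treated exactly in general relativity. The vacuum fields go back to Levi-Civita \cite{LC} and Lewis \cite{Lewis}. Interior solutions are known for dust \cite{vS}, for perfect fluids with a linear equation of state \cite{Ivanov} and for various anisotropic fluids \cite{BBS,Cel}; many others are reviewed in \cite{BSW}.

Using the formalism of \cite{BKL,BBS}, Bronnikov \cite{B19} examined string clouds and pairs of opposite radiation flows along each of the three spatial directions. With rotation, the two radial cases remained unsolved. No stationary solution was found for radial strings. For radial flows only special solutions were found, none with a throat. Whether these two sources support wormholes was left for a numerical study, and all stationary solutions obtained were reported to contain closed timelike curves (CTCs). To our knowledge, later work on purely radial pressure \cite{Cel} has not settled either case.

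That search was motivated by the hope of building a wormhole which is flat at both radial infinities and respects the null energy condition (NEC). Obstructions are known for static configurations \cite{BL,Simeone}, and for rotating interiors with $T^t_t=T^\varphi_\varphi$ joined to flat space by thin shells \cite{B16}. For other matter, successful models were announced in \cite{BK,BBS2,BKO}; see also \cite{BSW}.

In this paper we classify all rotating solutions with radial strings (Sec.~3) and radial flows (Sec.~4), find the wormholes among them, and integrate in closed form the flows with constant $g_{zz}$. In Sec.~5 we extend the no-go theorem of \cite{B16} to arbitrary matter, which refutes the models just mentioned.

\section{Basic relations}

We write the metric as
\begin{equation}\label{ds}
ds^2=\e^{2\gamma}(dt-A\,d\varphi)^2-\e^{2\alpha}dx^2-\e^{2\mu}dz^2-\e^{2\beta}d\varphi^2 ,
\end{equation}
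where $t,z\in\mathbb R$, $\varphi$ has period $2\pi$, and all functions depend on $x$. The vorticity is $\omega=\frac12A'\e^{\gamma-\beta-\alpha}$, with a prime for $d/dx$.

In Secs.~2--4 the matter is at rest in these coordinates. It has density $\rho>0$ and pressures $p_x=w\rho$, $p_z=p_\varphi=0$, where $w=-1$ for radial strings and $w=1$ for radial flows. The absence of energy flux gives $\omega=\omega_0\e^{-\mu-2\gamma}$, and we take $\omega_0>0$. We choose the harmonic coordinate, $\alpha=\beta+\gamma+\mu$, and put
\begin{equation}
r=\e^\beta,\quad \xi=\beta-\gamma,\quad v=\beta'+\gamma',\quad
W=\omega_0^2\e^{2\xi},\quad D=\varkappa\rho\,\e^{2\alpha},\quad \varkappa=8\pi G .
\end{equation}
The Einstein equations and the conservation law then read \cite{BBS,B19}
\begin{gather}
\gamma''=-2W+\tfrac12(w+1)D,\qquad \mu''=\tfrac12(w-1)D,\qquad
\beta''=2W+\tfrac12(w-1)D, \label{EE}\\
\beta'\gamma'+v\mu'=wD-W, \label{con}\\
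A'=2W/\omega_0,\qquad \rho=\rho_0\,\e^{-\beta-\mu-(1+w)\gamma}. \label{Arho}
\end{gather}
The constraint \eqref{con} is preserved by the other equations. Since $\omega_0$ and $\rho_0$ are free, any values of $\beta',\gamma',\mu'$, $W>0$, $D>0$ that obey \eqref{con} at one point are admissible initial data. For both sources we have
\begin{equation}\label{xi}
\xi''=4W-D .
\end{equation}
Consequently the quantities $q_\pm=\xi'\pm2\sqrt W$ satisfy
\begin{equation}\label{q}
q_\pm'=\pm2\sqrt W\,q_\pm-D,\qquad q_+q_-=\xi'^2-4W=v^2+4v\mu'-4wD,
\end{equation}
the second relation being a form of \eqref{con}.

\head{Ends of a solution.}
Every solution is taken on its maximal interval $(x_-,x_+)$. If $x_+$ is finite, one of $\beta',\gamma',\mu'$ must be unbounded there. The reflection $(x,\varphi)\to(-x,-\varphi)$ preserves the equations, so it is enough to describe the right end. Three types will appear.
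\begin{itemize}
\item[K:] $x_+=\infty$ lies at finite proper distance, and $r\to0$, $\xi\to-\infty$, $\rho\to\infty$.
\item[L:] $x_+$ is finite, and $\mu$, $\mu'$, $\beta+\gamma$, $v$ have finite limits. With $\Delta=x_+-x$ we have $\xi'\Delta\to1$ and $2\sqrt W\Delta\to1$. Up to constant factors it follows that
\[
\e^{2\gamma}\sim\Delta,\qquad r\sim\Delta^{-1/2},\qquad \rho\sim\Delta^{-w/2}.
\]
\item[I:] the end lies at infinite proper distance, and $\rho\to0$.
\end{itemize}
Since $R_{\mu\nu}R^{\mu\nu}=2\varkappa^2\rho^2$, an end with $\rho\to\infty$ is a curvature singularity. Thus K is a singular axis. Type L is a light cylinder, on which the velocity of matter becomes null.

Following \cite{BKL,B19}, a throat is a minimum of $r$. We call a solution a wormhole if $r\to\infty$ at both ends. Note that $r$ is the radius measured by comoving observers. Its growth at an L end is due to Lorentz contraction, as on a rotating disk.

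\head{Closed timelike curves.}
We have $g_{33}=\e^{2\gamma}(A^2-\e^{2\xi})$, where $A$ contains an additive integration constant. The $\varphi$-circles are CTCs wherever $|A|>\e^\xi$. If $|A|<\e^\xi$ everywhere, then $g^{00}>0$, so $t$ is a time function and there are no CTCs at all.

Suppose both ends are of type L, so that $Q=\e^\xi\to\infty$ at both. Let $Q_0$ be the minimum of $Q$, attained first at $x_1$ and last at $x_2\ge x_1$. By \eqref{xi},
\[
(4W-\xi'^2)'=2D\xi' .
\]
If $x>x_2$ and $\xi'(x)>0$, we integrate this from the nearest zero of $\xi'$ on the left and obtain $4W-\xi'^2>4\omega_0^2Q_0^2$. Hence $\xi'<2\omega_0\sqrt{Q^2-Q_0^2}$ for all $x>x_2$, which means
\[
\Big(A-\sqrt{Q^2-Q_0^2}\Big)'>0 .
\]
Now $Q-\sqrt{Q^2-Q_0^2}\to0$ at the end. So if $A(x_2)\ge0$, then $A>Q$ near $x_+$. Otherwise $A(x_1)<0$, because $A$ increases, and the reflected argument gives $A<-Q$ near $x_-$. We have proved:

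\result{1}{A solution with two L ends contains CTCs for every value of the constant in $A$.}

\section{String clouds}

For radial strings, $w=-1$, Eqs.~\eqref{EE} and \eqref{Arho} give
\begin{equation}\label{str}
\gamma''=-2W,\qquad v'=\mu''=-D,\qquad (\ln D)'=\alpha'+\gamma',\qquad (\ln D)''=-2(W+D).
\end{equation}
In particular, $m=\mu'-v$ is constant. We do not integrate this system in closed form, but the concavity of $\ln D$ is enough to determine its global behavior.

\head{The possible ends.}
Let $x_+$ be finite. By concavity $D$ is bounded near $x_+$, so $v$, $\mu'$, $\beta+\gamma$ and $\mu$ have finite limits. The decreasing function $\gamma'$ must then tend to $-\infty$, and $\xi'=v-2\gamma'\to+\infty$. By \eqref{q}, $\xi'^2-4W$ is bounded. Therefore
\begin{equation}\label{U}
U\equiv\frac1{2\sqrt W}\to0,\qquad U'=-\frac{\xi'}{2\sqrt W}\to-1 .
\end{equation}
Thus $U/\Delta\to1$, and the end is of type L.

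Let $x_+=\infty$. Then $(\ln D)'$ becomes negative: otherwise $D$ would be bounded away from zero, and \eqref{str} would give $(\ln D)'\to-\infty$. So $D$ decays at least exponentially, and $v$, $\mu'$ approach finite limits exponentially. If $\gamma'\to-\infty$, we again get \eqref{U}, which is impossible for $U>0$ on a half-line. Hence $\beta',\gamma',\mu',\alpha'$ have finite limits $\beta_1,\gamma_1,\mu_1,\alpha_1$.

The function $W$ is integrable and has a limit by \eqref{con}, so $W\to0$ and $\xi\to-\infty$. Using \eqref{con} and \eqref{str}, we find
\[
\beta_1\le\gamma_1,\qquad \alpha_1^2=\beta_1^2+\gamma_1^2+\mu_1^2,\qquad \alpha_1+\gamma_1<0 .
\]
The last two relations imply $\alpha_1<0$, so the distance $\int\e^\alpha dx$ is finite. Next, $(\ln\rho)'\to\gamma_1-\alpha_1\ge0$. Equality would mean $\beta_1=\mu_1=0>\gamma_1$, contrary to $\beta_1\le\gamma_1$, so $\rho\to\infty$. Finally, $v$ tends exponentially to $\alpha_1-\mu_1\le0$. Hence $\beta+\gamma$ is bounded above and $r^2=\e^{\xi}\e^{\beta+\gamma}\to0$. The end is of type K.

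\head{Wormholes.}
It follows that a solution is a wormhole exactly when both ends are of type L. To find such solutions, put $\chi=\ln(4W/D)$. Equations \eqref{xi} and \eqref{str} give $\chi''=10W$, and $\xi''$ has the sign of $\chi$. Suppose that at $x=0$
\begin{equation}\label{crit}
\beta'=\gamma',\qquad D<4W\exp\Big[-\frac{(3\gamma'+\mu')^2}{20W}\Big].
\end{equation}
This says that $\xi'(0)=0$ and $\chi(0)>\chi'(0)^2/[20W(0)]$. On the largest interval around zero where $\chi>0$, the function $\xi$ is convex, so $W\ge W(0)$ and
\[
\chi(x)\ge\chi(0)+\chi'(0)x+5W(0)x^2\ge\chi(0)-\frac{\chi'(0)^2}{20W(0)}>0 .
\]
That interval is therefore all of $(x_-,x_+)$. Then $\xi\ge\xi(0)$ everywhere, which excludes K ends.

Conditions \eqref{crit} are compatible with the constraint. For example, the data
\begin{equation}\label{data}
\beta'=\gamma'=-\mu'/3,\qquad 5\gamma'^2=W+D
\end{equation}
satisfy \eqref{con}, and they satisfy \eqref{crit} whenever $D<4W$, that is, $\varkappa\rho<4\omega^2$. The zero of $\xi'$ is simple and the inequality in \eqref{crit} is strict, so all nearby solutions are wormholes too.

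\head{Solutions without CTCs.}
For $m=0$, Eq.~\eqref{q} gives $\xi'^2-4W=5v^2+4D>0$. After a reflection, if needed, $\xi'>2\sqrt W$ everywhere. Since $\xi$ increases, the left end is K and the right end is L. Moreover, $0<A'<(\e^\xi)'$. Hence $A$ has a finite limit at the left end, and we set it to zero. Then $0<A<\e^\xi$ everywhere, and there are no CTCs.

\head{Solutions with two singular axes.}
The equations form a smooth autonomous system for $(\beta',\gamma',\mu',W,D)$, which also makes sense at $W=0$. For the data \eqref{data} with $W=0$ we have $\xi''=-D$. Thus $q_+(x_0)<0<q_-(-x_0)$ for a small $x_0>0$, and by continuity this remains true for small $W(0)>0$. By \eqref{q}, $q_\pm$ can cross zero only downwards. So $q_+<0$ for $x>x_0$ and $q_->0$ for $x<-x_0$. An L end requires $q_+\to+\infty$ on the right or $q_-\to-\infty$ on the left. Both ends are therefore of type K.

\head{Matching to vacuum.}
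At an L end we have $\rho\to0$ and $D\to0$. The functions $\e^\mu$, $H=\e^{\beta+\gamma}$ and $\e^{-\xi}=2\omega_0U$ are of class $C^1$ up to $x_+$. So is $F=\e^\xi-A$, because
\[
F'=\e^\xi q_-=(\e^\xi/q_+)\,(q_+q_-)
\]
and both factors have finite limits. The components
\[
g_{00}=H\e^{-\xi},\qquad g_{03}=g_{00}F-H,\qquad g_{33}=g_{00}F^2-2HF
\]
are then $C^1$ up to $x_+$, with $g_{00}g_{33}-g_{03}^2=-H^2\ne0$. Thus the induced metric and the extrinsic curvature of the cylinders $x={\rm const}$ have regular limits. Since $p_x\to0$, these limits satisfy the vacuum constraint. The vacuum solution with these initial data continues the metric beyond $x_+$ with no thin shell. The junction is $C^1$ but not $C^2$, since $T^{00}=\rho\e^{-2\gamma}$ has an integrable divergence $\sim\Delta^{-1/2}$.

We collect these results.

\result{2}{Each end of a rotating cloud of radial strings is of type K or L, and the pairs KK, KL, LL all occur. The wormholes are exactly the LL solutions. They include the open family \eqref{crit}, and all of them contain CTCs. Every solution with $m=0$ is of type KL and has no CTCs for a suitable constant in $A$. At every L end the cloud joins a vacuum solution without a surface layer.}

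A wormhole of this kind is thus a layer of open strings whose free ends move at the speed of light. It is a self-gravitating counterpart of the rigidly rotating test strings of \cite{FHV}.

\section{Radiation flows}

For radial flows, $w=1$, we can put $\mu=mx$ with constant $m$. In terms of $Y=\beta'+m$ and $Z=\gamma'+m$ the equations become
\begin{equation}\label{fl}
Y'=2W,\quad (Y+Z)'=D,\quad D'=YD,\quad \Big(\ln\frac WD\Big)'=Y-2Z,\quad YZ=m^2+D-W .
\end{equation}
They imply the relation on which this section rests,
\begin{equation}\label{key}
\Big(\frac ZD\Big)'=-\frac{W+m^2}{D}<0 .
\end{equation}
Thus $Y$ can change sign only upwards and $Z$ only downwards.

\head{The possible ends.}
There are three cases for the right end.

(i) {\it $Y<0$ everywhere.} Then $Y$ has a finite limit $Y_1\le0$ and $D$ decreases. So $Z$ cannot diverge at finite $x$, and $x_+=\infty$. Since $Y+Z$ increases, $Z$ has a limit $Z_1$, possibly $+\infty$. If $Z_1>0$, the constraint in \eqref{fl} gives $W>D$ at large $x$, whereas the fourth equation gives $W/D\to0$. Hence $Z_1\le0$. Both $W$ and $D$ are then integrable and have limits, so they tend to zero. In particular $\xi\to-\infty$ and $Y_1Z_1=m^2$.

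If $m\ne0$, then $Z_1<0$ and $Y+Z<Y_1+Z_1\le-2|m|$. It follows that $v=Y+Z-2m<0$, so $r\to0$. Also $\alpha'=Y+Z-m<-|m|$, so the distance is finite. Finally $(\ln\rho)'=-v-Z$ has a positive limit, so $\rho\to\infty$.

If $m=0$, then $r\propto D\to0$. By \eqref{key}, $\gamma'\le{\rm const}\cdot D$, so $\gamma$ is bounded above. Hence $\rho\propto\e^{-2\gamma}/D\to\infty$, and the distance, proportional to $\int\e^\gamma D\,dx$, is finite. For any $m$ the end is of type K.

(ii) {\it $Y>0$ somewhere and $Z\le0$ somewhere.} Near the end $Y>0>Z$. Then $W>D$, $\xi'=Y-Z>0$ and $\xi''>3W$, which gives $\xi'^2\ge3W-{\rm const}$. These inequalities force $x_+$ to be finite. Moreover $\xi\to\infty$, since otherwise all second derivatives in \eqref{EE} would be bounded. From $(\ln(W/D))'>\xi'$ we get $D/W\to0$. L'H\^opital's rule now yields, in turn,
\[
\frac{\xi'^2}{4W}\to1,\qquad \frac Y{\xi'}\to\frac12,\qquad \frac{\ln D}{\xi}\to\frac12 .
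\]
The first limit gives \eqref{U}. The last then gives $D=\Delta^{-1/2+o(1)}$, so $v'=D$ is integrable. The end is of type L.

(iii) {\it $Y>0$ somewhere and $Z>0$ everywhere.} Near the end $D$ increases. If $x_+=\infty$, then $Y+Z\to\infty$, so $\alpha'\to\infty$ and $(\ln\rho)'\to-\infty$. If $x_+$ is finite, $Y+Z$ must be unbounded, so $\int D\,dx=\infty$ and $D\to\infty$. In this case $\gamma$ is bounded below, because $\gamma'>-m$. Hence $\rho\propto\e^{-2\gamma}/D\to0$ and $\int\e^\gamma D\,dx=\infty$. Either way the end is of type I.

Reflection reverses the signs of $Y$ and $Z$. A left K end thus needs $Y>0$ everywhere, and a left I end needs $Z<0$ everywhere. The pairs KK and II are therefore impossible.

\head{Wormholes.}
Since $\beta''>0$, a zero of $\beta'$ is the unique minimum of $r$, and it excludes K ends. At an L end $r\to\infty$. The same holds at an I end: by convexity if $x_+=\infty$, and because $r\propto D\e^{-mx}$ if $x_+$ is finite. At $\beta'=0$ the constraint reduces to $m\gamma'=D-W$, which can be met for any $m$. This proves the following.

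\result{3}{Up to reflection, a rotating solution with radial flows is of type KL, KI, LL or LI, as determined by cases (i)--(iii). It always has a curvature singularity with $\rho\to\infty$ at one end at least. Every solution with a throat is a wormhole, and such solutions exist for every $m$.}

All four types occur among the explicit solutions that follow.

\head{The general solution for $m=0$.}
Now $\mu=0$ and $D=\varkappa\rho_0r$. Put $f=\e^\gamma$, define a coordinate $\theta$ by $d\theta=\omega_0r\,dx$, and denote $d/d\theta$ by a subscript. Equation \eqref{key} then decouples and becomes a Liouville equation:
\begin{equation}\label{Liou}
\gamma_{\theta\theta}=-\e^{-2\gamma}\quad\Longrightarrow\quad f_\theta^2=1+\varepsilon f^2 .
\end{equation}
Rescaling $t$ multiplies $f$ and $\theta$ by the same factor, so we may take $\varepsilon=0$ or $\pm1$. The constraint becomes linear in $r$:
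\begin{equation}\label{lin}
\frac{f_\theta}{f}\,r_\theta+\frac r{f^2}=r_0\equiv\frac{\varkappa\rho_0}{\omega_0^2},
\qquad\text{or}\qquad
\Big(\frac{rf}{f_\theta}\Big)_\theta=r_0\frac{f^2}{f_\theta^2}.
\end{equation}
Lastly, $A'=\beta''/\omega_0$ gives $A=r_\theta+A_0$. We obtain
\begin{equation}\label{sol}
ds^2=f^2\big[dt-(r_\theta+A_0)\,d\varphi\big]^2-\frac{f^2}{\omega_0^2}\,d\theta^2-dz^2-r^2d\varphi^2,
\qquad \varkappa\rho=\frac{\omega_0^2r_0}{rf^2},
\end{equation}
with constants $A_0$, $C$ and three branches:
\begin{align}
\varepsilon&=-1: & f&=\cos\theta, & r&=r_0\,[1+(\theta+C)\tan\theta], & |\theta|&<\pi/2; \label{b1}\\
\varepsilon&=0: & f&=\theta, & r&=r_0\,[\theta^2/3+C/\theta], & \theta&>0; \label{b2}\\
\varepsilon&=1: & f&=\sinh\theta, & r&=r_0\,[(\theta+C)\coth\theta-1], & \theta&>0. \label{b3}
\end{align}
In \eqref{b1}, $C$ is the same on both sides of $\theta=0$ because $r_\theta(0)=r_0C$.

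Conversely, each branch satisfies $r_{\theta\theta}=2r/f^2$, which is the equation for $\beta''$. The equation for $\gamma''$ follows from \eqref{Liou} and \eqref{lin}. The solution occupies the part of the indicated range where $r>0$. The special solution with $m=0$ found in \cite{B19} is \eqref{b2} with $C=0$.

The function $r$ tends to $+\infty$ at both ends of the indicated range if $|C|<\pi/2$ in \eqref{b1}, or if $C>0$ in \eqref{b2} and \eqref{b3}. By \eqref{lin}, its minimum then equals $r_0f^2>0$. These solutions are wormholes, of type LL in the first branch and LI in the other two. For the remaining values of $C$ the radius reaches zero, and the types are KL and KI, respectively.

\head{Symmetric wormholes.}
Mirror symmetry requires $\mu'=\gamma'=\beta'=0$ at the throat. This forces $m=0$ and selects \eqref{b1} with $C=0$. With $A_0=0$, which makes $A$ odd, the metric is
\begin{equation}\label{sym}
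ds^2=\cos^2\theta\Big(dt^2-\frac{d\theta^2}{\omega_0^2}\Big)
-2r_0(\theta+\sin\theta\cos\theta)\,dt\,d\varphi
-r_0^2(\cos^2\theta-\theta^2)\,d\varphi^2-dz^2 .
\end{equation}
Here $r=r_0(1+\theta\tan\theta)$, and the $\varphi$-circles are timelike exactly where $|\theta|>\cos\theta$.

\head{Wormholes without CTCs.}
The wormholes \eqref{b1} contain CTCs by Theorem~1. So do those of \eqref{b2}, where $A\e^{-\xi}\to2$ as $\theta\to\infty$. In \eqref{b3} we have $\e^\xi\to0$ and $A\to r_0+A_0$, so CTCs can be avoided only if $A_0=-r_0$. In that case
\[
\e^\xi\pm A=r_0\,\frac{\theta+C-1\mp\e^{-\theta}}{\cosh\theta\pm1},\qquad
g_{33}=-r_0^2\big[(\theta+C-1)^2-\e^{-2\theta}\big].
\]
Given $C>0$, we have $g_{33}<0$ at all $\theta>0$ if $C\ge2$, and $g_{33}>0$ at small $\theta$ if $C<2$. We conclude:

\result{4}{All rotating solutions with radial flows and $m=0$ are given by \eqref{sol}--\eqref{b3}. All mirror-symmetric wormholes with this source are given by \eqref{sym}. A wormhole with $m=0$ has no CTCs if and only if it belongs to \eqref{b3} with $A_0=-r_0$ and $C\ge2$.}

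These causal wormholes are singular at $\theta=0$. As $\theta\to\infty$, the density and vorticity vanish, while $r$ grows as the logarithm of the proper distance.

\section{Wormholes with flat ends}

Following \cite{BKL}, one might cut out the throat region of one of these solutions and join it to flat space on both sides. We now show that this always requires exotic matter, whatever the interior. The source is arbitrary in this section and may rotate differentially.

\head{A monotonic quantity.}
Let $l\in\mathbb R$ be the proper radial distance, and write
\begin{equation}\label{gauss}
ds^2=h_{ab}(l)\,dx^adx^b-dl^2,\qquad (x^a)=(t,z,\varphi).
\end{equation}
We assume that $h_{ab}$ is Lorentzian, continuous and piecewise $C^2$, with at most finitely many thin shells. No signs are imposed on $h_{tt}$ or $h_{\varphi\varphi}$, so ergoregions and CTCs are allowed.

Let a dot denote $d/dl$, and put $K^a_b=\frac12h^{ac}\dot h_{cb}$ and $V=|\det h|^{1/2}$. The tangential Einstein equations and the Israel conditions \cite{Israel} have the standard form
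\begin{equation}\label{ADM}
\frac{d}{dl}(VK^a_b)=\varkappa V\big(T^a_b-\tfrac12\delta^a_bT^\nu_\nu\big),\qquad
[K^a_b]=\varkappa\big(S^a_b-\tfrac12\delta^a_bS^c_c\big).
\end{equation}
Here $S^a_b$ is the surface stress tensor, and square brackets denote the jump toward larger $l$.

Take a null vector $k^a$ tangent to one of the cylinders and parallel transport it radially:
\[
\dot k^a=-K^a_bk^b,\qquad \dot k_a=k_bK^b_a .
\]
It remains nonzero, null and tangent to the cylinders, and it is continuous across shells. Define
\[
J=-Vk_aK^a_bk^b .
\]
In $\dot J$ the terms containing $\dot k_a$ and $\dot k^b$ cancel. The trace terms of \eqref{ADM} drop out because $k$ is null. Hence
\begin{equation}\label{mono}
\dot J=-\varkappa V\,T_{ab}k^ak^b,\qquad [J]=-\varkappa V\,S_{ab}k^ak^b .
\end{equation}
Under the NEC, $J$ never increases.

Now let $h_{tz}=h_{z\varphi}=0$, as in \eqref{ds}. The transport then preserves the $(t,\varphi)$ plane, and so gives two azimuthal null fields $k_\pm$. Wherever the metric has the form \eqref{ds}, put $\vartheta^0=\e^\gamma(dt-A\,d\varphi)$ and $\vartheta^3=\e^\beta d\varphi$. On that plane,
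\[
\tfrac12\dot h_{ab}\,dx^adx^b=\dot\gamma\,(\vartheta^0)^2-2\omega\,\vartheta^0\vartheta^3-\dot\beta\,(\vartheta^3)^2 .
\]
Since $\vartheta^3(k_\pm)=\pm\vartheta^0(k_\pm)\ne0$, we get
\begin{equation}\label{Jpm}
J_\pm=V\,\big(\vartheta^0(k_\pm)\big)^2\,(\dot\xi\pm2\omega).
\end{equation}
For the sources of Secs.~3 and 4, these are positive multiples of $q_\pm$.

\head{The no-go theorem.}
Let $\ell$ be the outward proper distance at an end. We call the end {\it flaring} if, in some rigidly rotating frame, the metric has the form \eqref{ds} with
\begin{equation}\label{flare}
d\xi/d\ell>2|\omega|\quad\text{for all large }\ell .
\end{equation}
The frames at the two ends may differ, since a constant linear change of $t$ and $\varphi$ does not affect the sign of $J$.

Minkowski space and the fields of static or spinning cosmic strings have $d\xi/d\ell=1/\ell$ and $\omega=0$, so they flare. So does any radially asymptotically flat end, in the weak sense that $\ell\,d\xi/d\ell\to1$ and $\ell\omega\to0$. The Levi-Civita field with mass parameter $\sigma$ \cite{BSW} has
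\[
\ell\,\frac{d\xi}{d\ell}=\frac{1-4\sigma}{4\sigma^2-2\sigma+1},
\]
and flares for $\sigma<1/4$.

By \eqref{Jpm}, both $J_\pm$ are positive at a flaring right end and negative at a flaring left end. At a point where $\dot\xi\le2|\omega|$, at least one of them is nonpositive. Comparing with \eqref{mono}, we arrive at the following result.

\result{5}{Consider the metric \eqref{gauss} with $h_{tz}=h_{z\varphi}=0$ and any source.

(a) If both ends flare, the NEC is violated along each of the two azimuthal null directions, either in the bulk or on a shell.

(b) If $\dot\xi\le2|\omega|$ at a regular point $l_0$ and the right end flares, the NEC is violated at some $l>l_0$. The reflected statement holds for the left end.}

If both exteriors are exactly Minkowskian or conical, the NEC fails even without the condition $h_{tz}=h_{z\varphi}=0$. Indeed, on the left $J\le0$ for every tangent null vector, while on the right $J>0$ for an azimuthal one.

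The Levi-Civita bound in (a) is sharp. Two copies of an exterior region with $1/4\le\sigma<1/2$, glued back to back, form a wormhole with $[J_\pm]\le0$. It has no NEC violation in the azimuthal directions.

Theorem 5 resembles topological censorship \cite{FSW}, but it needs neither global hyperbolicity nor flatness in the $z$ direction. The zeros of $J_\pm$ are circular photon orbits. For localized sources, the existence of such orbits in wormholes was shown in \cite{XHC}, and their stability was related to the NEC in \cite{CBH}.

\head{Comparison with earlier models.}
The shell condition $[\dot\xi+2\omega]\le0$ was already used in \cite{BKL,B16}. In \cite{B16} it was combined with an explicit interior solution for $\xi$, available when $T^t_t=T^\varphi_\varphi$. The first of Eqs.~\eqref{mono} replaces that solution and works for all matter.

Theorem 5(a) contradicts the claims of \cite{BK,BBS2,BKO}. The models of \cite{BK,BBS2} have $\dot\xi=0$ at the throat, interiors that obey the NEC, and flat exteriors. By part (b), {\it both} shells of each model violate the NEC.

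The error in \cite{BK,BBS2} lies in the test applied to the shells. In the notation used there, the orthonormal components $S_{(00)}$, $S_{(33)}$, $S_{(03)}$ are $a$, $c$, $d$, up to a common positive factor. The NEC along $k_\pm$ thus reads
\begin{equation}\label{shell}
a+c\ge2|d| .
\end{equation}
Those papers identify the density and pressures with the roots of $\det(S_{(mn)}-\lambda\delta_{mn})=0$, and so require $a+c\ge0$ in place of \eqref{shell}. The correct eigenvalue problem contains the Minkowski metric instead of $\delta_{mn}$.

As an independent check, Eqs.~(39) and (40) of the arXiv version of \cite{BK} give, on the right-hand shell,
\[
a+c-2d=-\frac{(1-\sqrt{1-P})^2}{P}-\frac{2M}{x_0^2(1+y)} ,
\]
where $0<P<1$, $M>0$, $0<y<1$ and $x_0$ are the parameters of that model. This is always negative, so \eqref{shell} always fails.

\section{Concluding remarks}

\noindent{\bf 1.} The question raised in \cite{B19} has a positive answer: both radial strings and radial radiation flows support rotating wormholes. None of these wormholes is smooth and complete. Radiation flows always produce a curvature singularity. String wormholes end on two light cylinders, where they join vacuum with a $C^1$ metric.

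\smallskip\noindent{\bf 2.} CTCs are not a general feature of these sources. They are unavoidable between two light cylinders. They can be avoided in every string cloud with $m=0$ and in the radiation wormholes \eqref{b3} with $C\ge2$.

\smallskip\noindent{\bf 3.} Closed-form solutions have been obtained only for radiation flows with $m=0$. For strings, and for flows with $m\ne0$, our results are existence and classification theorems. Stability has not been examined.

\smallskip\noindent{\bf 4.} No source obeying the NEC can support a stationary cylindrical wormhole with two flat or string-like ends in general relativity. A further search for such objects must give up stationarity, exact cylindrical symmetry, or the condition \eqref{flare} at one end.

\end{document}
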